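# A short proof that generic potentials in even dimensions have resonance counting functions of maximal order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christiansen and Hislop proved that, in even dimension $d$, the resonance counting function of a generic compactly supported potential has order $d$ on every non-physical sheet. We give a short proof of a stronger statement. It rests on two elementary estimates for a determinant, followed by Harnack's inequality, the maximum principle in an annulus, and Jensen's formula in a disc. It uses no pluripotential theory, no asymptotics of special functions, and no estimate on the real axis.

## 1. Introduction

Let $d\ge2$ be even, let $K\subset\mathbb R^d$ be compact with nonempty interior, and let $F=\mathbb R$ or $\mathbb C$. Write $L_0^\infty(K;F)$ for the Banach space of bounded $F$-valued functions supported in $K$, with the sup norm.

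For $V$ in this space, the cut-off resolvent $\chi(-\Delta+V-\lambda^2)^{-1}\chi$ continues meromorphically from $\operatorname{Im}\lambda>0$ to the Riemann surface $\Lambda$ of the logarithm. Its poles are the *resonances*. The multiplicity of a pole is the dimension of the span of the ranges of its singular Laurent coefficients, or equivalently the rank of the residue. Poles and multiplicities do not depend on the compactly supported cutoff $\chi$, taken equal to $1$ near $K$.

Let $n_{V,m}(r)$ count, with multiplicity, the resonances of modulus at most $r$ on the sheet $\Lambda_m=\{m\pi<\arg\lambda<(m+1)\pi\}$. Put
$$\rho_{V,m}=\limsup_{r\to\infty}\frac{\log n_{V,m}(r)}{\log r}.$$

### Previous results

Vodev [V1, V2] proved that $n_{V,m}(r)=O(r^d)$ for every $V$ and $m$. Christiansen and Hislop [CH2, Theorem 1.1] proved that $\rho_{V,m}=d$ for all $m\ne0$ when $V$ lies in a dense $G_\delta$ subset of $L_0^\infty(K;F)$. Their proof builds on the odd-dimensional papers [C1, CH1] and has three main parts:

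- (a) a Jensen formula in a half-annulus, which needs high-energy estimates on the real axis;
- (b) the construction of a plurisubharmonic function, and the Lelong–Gruman theory of orders of growth and pluripolar sets;
- (c) an example of order $d$, obtained from Olver's uniform asymptotics of Bessel functions.

Christiansen [C2] later gave an alternative to (c) that covers potentials of fixed sign. It combines a lower bound on the imaginary axis with canonical products and the Phragmén–Lindelöf principle. Passing from it to generic potentials still requires (a) and (b).

When $K$ is a ball, Cunningham [Cu] recently found the sharp generic value of $\limsup r^{-d}\int_0^r n_{V,m}(t)\,dt/t$, extending work of Dinh and Vu [DV] in odd dimensions. His proof also uses (a), pluripolar sets and Olver's asymptotics.

### What is new

We prove the following without any of (a), (b) or (c).

**Theorem 1.** *There are a constant $c=c(K)>0$ and a dense $G_\delta$ set $\mathcal V\subset L_0^\infty(K;F)$ such that, for all $V\in\mathcal V$ and all $m\in\mathbb Z\setminus\{0\}$,*
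$$\limsup_{r\to\infty}\,r^{-d}\,n_{V,m}(r)\ge c\qquad\text{and}\qquad \rho_{V,m}=d .$$

This contains [CH2, Theorem 1.1]. We do not recover the sharp constant of [Cu]. Theorem 1 comes from a statement about a single scale $r$.

**Theorem 2.** *There is an open disc $D$, depending only on $K$, with $\overline D\subset\{\operatorname{Im}\lambda>0\}$ and with the following property. Let $m\neq0$, $V_0\in L_0^\infty(K;\mathbb C)$ and $\varepsilon>0$. For every sufficiently large $r$ there is a real-valued $q\in L_0^\infty(K;\mathbb R)$ with $\|q\|<\varepsilon$ such that $V_0+q$ has at least $r^d$ resonances in $e^{im\pi}rD\subset\Lambda_m$.*

The resonances on $\Lambda_m$ are detected by a determinant $f_V$ on a half-plane. Our main observation is that averaging $\log|f_{z1_B}|$ over $|z|=1$, for a ball $B$, gives a *nonnegative* subharmonic function that grows like $|\lambda|^d$ on the imaginary axis. A positive harmonic function in a half-plane grows at most linearly along that axis, so $d>1$ forces zeros. A three-circles argument then transfers this to potentials near $V_0$.

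Several ideas are borrowed. The determinant is that of Froese [F] and [CH2], and its upper bound is of the type proved in [Z, F]. Testing a ball on the imaginary axis and varying the potential holomorphically are ideas of Christiansen [C1, C2]. The Baire formulation comes from [CH1]. We prove everything that we need from this list.

Apart from textbook material, the only result we quote is Vodev's bound. As in [CH2], it supplies the inequality $\rho_{V,m}\le d$. It plays no role in our lower bounds.

Sections 2 and 3 prove Theorems 1 and 2. Section 4 is not needed for them; it gives a short proof of the other theorem of [CH2], on step potentials.

## 2. The determinant

The substitution $V\mapsto s^2V(x_0+s\,\cdot)$, $s>0$, multiplies resonances by $s$. We may therefore assume that $B\subset K\subset B_a$, where $B$ and $B_a$ are the open balls about $0$ of radii $1$ and $a$. Fix $m\ne0$.

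Let $S$ be the unit sphere. Then $L^2(S)=\bigoplus_{\ell\ge0}\mathcal H_\ell$, where $\mathcal H_\ell$ is the space of homogeneous harmonic polynomials of degree $\ell$. We use three standard facts:

- $p_\ell:=\dim\mathcal H_\ell\asymp(1+\ell)^{d-2}$;
- $\mathcal H_\ell$ is orthogonal to all polynomials of degree less than $\ell$;
- the $\mathcal H_\ell$ are pairwise inequivalent irreducible representations of $O(d)$.

We write $\operatorname{mean}$ for the normalized integral over a circle. Subharmonic functions may be identically $-\infty$. If $\Phi(w,z)$ is continuous and is holomorphic in $w$, then $\operatorname{mean}_{|z|=1}\log|\Phi(w,z)|$ is subharmonic in $w$, by Fatou's lemma and Fubini's theorem.

Let $G(\lambda)$ be the free resolvent $(-\Delta-\lambda^2)^{-1}$ cut off to $L^2(B_a)$. Define $E(\lambda):L^2(S)\to L^2(B_a)$ by
$$E(\lambda)g(x)=\int_S e^{-i\lambda x\cdot\omega}g(\omega)\,d\omega .$$
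The family $G$ continues to a holomorphic family of compact operators on $\Lambda$. The classical formula for this continuation [M, §1.6] is
$$G(e^{im\pi}\lambda)=G(\lambda)+\kappa\lambda^{d-2}E(\lambda)E(\bar\lambda)^*,\qquad \kappa=-i\pi m(2\pi)^{-d}. \tag{1}$$

We work only in the region
$$\operatorname{Im}\lambda>|m|+\|V\|. \tag{2}$$
For real $\xi$ we have $|\xi^2-\lambda^2|=|\xi-\lambda||\xi+\lambda|\ge(\operatorname{Im}\lambda)^2$. Hence $\|VG(\lambda)\|\le\|V\|/(1+\|V\|)^2\le1/4$ in (2), and
$$M_V(\lambda):=(I+VG(\lambda))^{-1}\quad\text{satisfies}\quad\|M_V(\lambda)-I\|\le 1/3 .$$
By (1),
$$I+VG(e^{im\pi}\lambda)=\big(I+VG(\lambda)\big)\big(I+\kappa\lambda^{d-2}M_V(\lambda)VE(\lambda)E(\bar\lambda)^*\big). \tag{3}$$
The operator $E(\lambda)$ is Hilbert–Schmidt. Since $\det(I+XY)=\det(I+YX)$, the last factor in (3) has determinant
$$f_V(\lambda)=\det\big(I+A_V(\lambda)\big),\qquad A_V(\lambda)=\kappa\lambda^{d-2}E(\bar\lambda)^*M_V(\lambda)VE(\lambda).$$
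Here $A_V(\lambda)$ is a trace class operator on $L^2(S)$.

In the region (2), $f_V(\lambda)$ is jointly continuous. It is holomorphic in $\lambda$ and in any parameter on which $V$ depends holomorphically.

The cut-off resolvent of $-\Delta+V$ is $G(I+VG)^{-1}$. By the analytic Fredholm theorem, $I+VG$ is invertible off a discrete subset of $\Lambda$, so $f_V\not\equiv0$. A standard consequence of (3) is the following.

> **(R)** If $f_V$ has a zero of order $n$ at $\lambda$, then $e^{im\pi}\lambda$ is a resonance of multiplicity at least $n$.

For completeness, the appendix contains a proof of (R).

**Lemma 1.** *There are constants $b,C\ge1$, depending only on $d$ and $a$, such that in the region (2)*
$$\|A_V(\lambda)Y\|\le e^{b|\lambda|-\ell}\ \text{ for every unit vector }Y\in\mathcal H_\ell,\qquad \log|f_V(\lambda)|\le C|\lambda|^d .$$

*Proof.* Expand the exponential in $E(\lambda)Y$. The terms of degree less than $\ell$ integrate to zero, so for $x\in B_a$
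$$|E(\lambda)Y(x)|\le|S|^{1/2}\sum_{k\ge\ell}\frac{(a|\lambda|)^k}{k!}\le|S|^{1/2}\sum_{k\ge0}e^{k-\ell}\frac{(a|\lambda|)^k}{k!}=|S|^{1/2}e^{ea|\lambda|-\ell}.$$
In (2) we have $|\lambda|\ge1$, $|\kappa|\le|\lambda|$ and $\|M_VV\|\le2|\lambda|$. Also $\|E(\bar\lambda)\|\le(|S||B_a|)^{1/2}e^{a|\lambda|}$. This gives the first bound.

Now take an orthonormal basis of spherical harmonics. Apply Hadamard's determinant inequality to the finite sections of $I+A_V$ and pass to the limit. This gives
$$\log|f_V(\lambda)|\le\sum_{\ell\ge0}p_\ell\log\big(1+e^{b|\lambda|-\ell}\big).$$
The terms with $\ell\le2b|\lambda|$ contribute $O(|\lambda|^{d})$. The others contribute at most $\sum p_\ell e^{-\ell/2}=O(1)$. ∎

Let $W=1_B$ and $z\in\mathbb C$. The operator $A_{zW}(\lambda)$ commutes with $O(d)$, so by Schur's lemma it acts on $\mathcal H_\ell$ as a scalar $\alpha_\ell(z,\lambda)$. This scalar is holomorphic in both variables, and
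$$f_{zW}(\lambda)=\prod_{\ell\ge0}\big(1+\alpha_\ell(z,\lambda)\big)^{p_\ell},\qquad \alpha_\ell(0,\lambda)=0,\qquad|\alpha_\ell(z,\lambda)|\le e^{b|\lambda|-\ell}. \tag{4}$$

**Lemma 2.** *Let $z\ne0$. There is $\ell_0=\ell_0(d,|z|)$ such that*
$$|1+\alpha_\ell(z,i\sigma)|\ge e^\ell\qquad\text{whenever }\ \sigma>|m|+|z|\ \text{ and }\ \ell_0\le\ell\le\sigma/8 .$$

*Proof.* Let $Y\in\mathcal H_\ell$ be a unit vector. We use the classical identity
$$\int_Se^{x\cdot\omega}Y(\omega)\,d\omega=2\pi^{d/2}\,Y(x)\sum_{k\ge0}\frac{|x|^{2k}}{2^{\ell+2k}\,k!\,\Gamma(\ell+k+d/2)}. \tag{5}$$
To verify it, note that $\int_{\mathbb R^d}e^{x\cdot y-|y|^2/2}Y(y)\,dy=(2\pi)^{d/2}e^{|x|^2/2}Y(x)$ by the mean value property. Then use polar coordinates in $y$ and compare homogeneous terms in $x$.

Put $u=WE(i\sigma)Y$ and suppose $d/2\le\ell\le\sigma/8$. Then $\Gamma(\ell+d/2)\le\Gamma(d/2)(2\ell)^\ell$. The series in (5) has nonnegative terms. Keeping only the first, we get for $x\in B$
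$$|u(x)|\ge\frac{2\pi^{d/2}(\sigma/2)^\ell}{\Gamma(\ell+d/2)}|Y(x)|\ge|S|\,2^\ell|Y(x)|,\qquad\text{so}\qquad\|u\|^2\ge\frac{|S|^2\,4^\ell}{2\ell+d}.$$

By parity, $E(-i\sigma)Y=(-1)^\ell E(i\sigma)Y$. Moreover $M_{zW}u=u-zWGM_{zW}u$ vanishes outside $B$. Therefore
$$|\alpha_\ell(z,i\sigma)|=|\langle A_{zW}(i\sigma)Y,Y\rangle|=|\kappa z|\,\sigma^{d-2}\,|\langle M_{zW}u,u\rangle|\ge\tfrac23\pi(2\pi)^{-d}|z|\,\|u\|^2 .$$
Since $4>e$, this exceeds $e^\ell+1$ for large $\ell$. ∎

## 3. Proof of Theorems 1 and 2

### Step 1. Average over the phase of the coupling constant

For $\operatorname{Im}\lambda>|m|+1$, consider the subharmonic function
$$h(\lambda)=\operatorname*{mean}_{|z|=1}\,\log|f_{zW}(\lambda)|=\sum_{\ell\ge0}p_\ell\operatorname*{mean}_{|z|=1}\,\log|1+\alpha_\ell(z,\lambda)| .$$
The sum and the mean can be exchanged because, by (4), the tail of the series converges uniformly in $z$.

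By the sub-mean value inequality in $z$, each mean on the right is at least $\log|1+\alpha_\ell(0,\lambda)|=0$. At $\lambda=i\sigma$, those with $\ell_0\le\ell\le\sigma/8$ are at least $\ell$, by Lemma 2. Hence there is $c_0=c_0(d)>0$ such that
$$h\ge0,\qquad h(i\sigma)\ge c_0\sigma^d\quad\text{for large }\sigma. \tag{6}$$

### Step 2. Harnack's inequality

The map $\gamma(\zeta)=i(1+\zeta)/(1-\zeta)$ takes the unit disc onto the upper half-plane. For $0<s<1$ set
$$J_r(V,s)=r^{-d}\operatorname*{mean}_{|\zeta|=s}\,\log|f_V(r\gamma(\zeta))| .$$
We use this only when the disc $r\gamma(\{|\zeta|\le s\})$ lies in the region (2). For fixed $s$ and bounded $\|V\|$, that holds for all large $r$. By Lemma 1,
$$J_r(V,s)\le C\Big(\frac2{1-s}\Big)^d. \tag{7}$$

Put $L=4^dC+1$. Since $d>1$, we can fix $\delta\in(0,1/2)$ so small that
$$c_0\,2^{-d-1}\delta^{1-d}>L+1 .$$
Let $D=\gamma(\{|\zeta|<1-\delta\})$. This disc depends only on $d$ and $a$.

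Consider the Poisson kernel of the circle $|\zeta|=1-\delta$ at the point $1-2\delta$. With respect to normalized arc length it is at most $2/\delta$. Also $r\gamma(1-2\delta)=i\sigma$ with $\sigma\ge r/(2\delta)$. Since $h$ is subharmonic and nonnegative, (6) and Fubini's theorem give, for large $r$,
$$c_0(2\delta)^{-d}\le r^{-d}h(i\sigma)\le\frac2\delta\,r^{-d}\operatorname*{mean}_{|\zeta|=1-\delta}h(r\gamma(\zeta))=\frac2\delta\operatorname*{mean}_{|z|=1}J_r(zW,1-\delta).$$
So for each large $r$ there is $z_r$ with $|z_r|=1$ and
$$J_r(z_rW,1-\delta)>L+1. \tag{8}$$

### Step 3. Transfer to a neighbourhood of $V_0$

Let $V_0$ and $\varepsilon$ be as in Theorem 2. Fix $t>1$ with $t-t^{-1}>2(1+\|V_0\|)/\varepsilon$, and put $N=C(2/\delta)^d>1$. Neither number depends on $r$. With $Q=z_rW-V_0$, define
$$U=\frac{\operatorname{Re}Q}{t+t^{-1}}+i\,\frac{\operatorname{Im}Q}{t-t^{-1}},\qquad V(w)=V_0+wU+w^{-1}\overline U .$$
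Then $\|U\|<\varepsilon/2$, and the holomorphic family $V(w)\in L^\infty_0(K;\mathbb C)$ has three properties:

- $V(t)=z_rW$;
- if $|w|=1$, then $V(w)-V_0=2\operatorname{Re}(wU)$ is real-valued and has norm less than $\varepsilon$;
- $\|V(w)\|\le\|V_0\|+\varepsilon t^N$ on the annulus $1\le|w|\le t^N$.

The last bound is independent of $r$. So for large $r$ the function $v(w)=J_r(V(w),1-\delta)$ is defined and subharmonic near this annulus. By (7), $v\le N$ there.

Suppose that $v\le L$ on $|w|=1$. Then $v(w)\le L+\log|w|/\log t$ on both boundary circles. The maximum principle gives $v(t)\le L+1$, contradicting (8). Hence there is $V=V_0+q$, with $q$ real-valued and $\|q\|<\varepsilon$, such that
$$J_r(V,1-\delta)>L .$$

### Step 4. Jensen's formula

Let $n$ be the number of zeros of this $f_V$ in $rD$, with multiplicity. By (7), $J_r(V,1/2)\le4^dC=L-1$. Jensen's formula for $\zeta\mapsto f_V(r\gamma(\zeta))$ gives
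$$r^d<r^d\big(J_r(V,1-\delta)-J_r(V,\tfrac12)\big)\le n\log\frac{1-\delta}{1/2}\le n .$$
By (R), this proves Theorem 2. ∎

### Step 5. Baire's theorem

For $m\neq0$ and $k\in\mathbb N$, let $O_{m,k}$ be the set of $V\in L_0^\infty(K;F)$ for which there is some $r\ge k$ with both of the following properties:

- $r\overline D$ lies in the region (2);
- the function $f_V$, formed with this $m$, has at least $r^d$ zeros in $rD$.

This set is open by Hurwitz's theorem, since $f_V\not\equiv0$ depends continuously on $V$. It is dense by Steps 3 and 4. This holds for both choices of $F$, because $q$ is real-valued.

By Baire's theorem, $\mathcal V=\bigcap_{m,k}O_{m,k}$ is a dense $G_\delta$ set. Let $V\in\mathcal V$ and $m\ne0$. Since $|\lambda|\le2/\delta$ on $D$, (R) gives $n_{V,m}(2r/\delta)\ge r^d$ for arbitrarily large $r$. Thus
$$\limsup_{r\to\infty}r^{-d}n_{V,m}(r)\ge(\delta/2)^d .$$
In particular $\rho_{V,m}\ge d$, and Vodev's bound gives equality. This proves Theorem 1. ∎

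## 4. A complement: step potentials

Lemmas 1 and 2 also give [CH2, Theorem 1.2], which is the case $z>0$ of the next result. For $z>0$, precise asymptotics are proved in [Cu].

**Theorem 3.** *Let $z\in\mathbb C\setminus\{0\}$ and $m\ne0$. There is $c>0$ such that $n_{z1_B,m}(r)\ge cr^d$ for all large $r$.*

*Proof.* Take an open disc $\Omega$ that contains $8i$ and $i/(4b)$ and whose closure lies in the upper half-plane. For large $\ell$, the functions
$$u_\ell(\zeta)=\ell^{-1}\log|1+\alpha_\ell(z,\ell\zeta)|$$
are subharmonic on $\Omega$. By (4), they are uniformly bounded above, and they tend to $0$ uniformly on the nonempty open set $\Omega\cap\{|\zeta|<1/(2b)\}$. By Lemma 2, $u_\ell(8i)\ge1$.

Let $\nu_\ell$ be the number of zeros of $1+\alpha_\ell(z,\cdot)$ in $\ell\Omega$. The positive measure $\Delta u_\ell$ has mass $2\pi\nu_\ell/\ell$. Suppose that $\nu_\ell/\ell\to0$ along a subsequence.

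On a domain, a sequence of subharmonic functions that is bounded above and does not tend locally uniformly to $-\infty$ has a subsequence converging in $L^1_{\rm loc}$ [H, Theorem 4.1.9]. Here the limit is harmonic and vanishes on an open set, so it is zero. But the mean of $u_\ell$ over a fixed small disc about $8i$ is at least $u_\ell(8i)\ge1$, a contradiction.

Thus $\nu_\ell\ge c'\ell$ for some $c'>0$ and all large $\ell$. Sum $p_\ell\nu_\ell$ over the large $\ell\le r/\sup_\Omega|\zeta|$, and use (4) and (R). ∎

## Appendix. Proof of the standard fact (R)

Let $f_V$ have a zero of order $n$ at $\lambda_0$, and let $\mu_0=e^{im\pi}\lambda_0$. Near $\mu_0$ use the coordinate $\tau=\mu^2-\mu_0^2$, and put $P(\tau)=I+VG(\mu)$.

We use the local Smith form ([GS]; see also [DZ, Appendix C]). Suppose $T(\tau)$ is a holomorphic trace class family and $\det(I+T)$ vanishes to order $n$ at $0$. Then, up to invertible holomorphic factors on both sides, $I+T(\tau)$ equals $\operatorname{diag}(\tau^{k_1},\dots,\tau^{k_p})\oplus I$ with $\sum k_j=n$.

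By (3), the same holds for $P$. So the principal parts of $P^{-1}g$, as $g$ ranges over holomorphic germs with values in $L^2(B_a)$, form a space of dimension $n$.

Write $GP^{-1}g=\sum_ju_j\tau^{-j}$. The residue $u_1$ is a linear function of the principal part of $P^{-1}g$. It lies in the span of the ranges of the singular coefficients of the cut-off resolvent $GP^{-1}$. It remains to show that this linear map is injective.

In $B_a$ we have $(-\Delta+V-\mu_0^2-\tau)GP^{-1}g=g$. Hence $u_{j+1}=(-\Delta+V-\mu_0^2)u_j$ for $j\ge1$. If $u_1=0$, then $GP^{-1}g$ is therefore holomorphic, and so is $P^{-1}g=g-VGP^{-1}g$. ∎
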